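\documentclass[reqno]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}
\usepackage{enumitem}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rar}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bY}{\bm{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
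\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The critical exponent in Peck's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1,\alpha_1,\ldots,\alpha_d$ be a basis for a real number field, with $d\ge 2$. Peck showed in 1961 that all but one of the $d$ inequalities in Dirichlet's theorem can then be sharpened by a factor $(\log T)^{-1/(d-1)}$. We prove that, up to an arbitrarily small error, $1/(d-1)$ is the critical exponent for almost all real fields of Ankeny--Brauer--Chowla type, in every degree and signature. Below this exponent the number of solutions grows like a power of $\log T$, and above it the number stays bounded along a sequence $T\rar\infty$. For the same fields we determine all limit points of the normalized approximation errors, a problem which Dhanda and Haynes left open for $d\ge 3$, and we show that each limit point is approached at essentially Peck's rate. The main step is a homogeneous approximation theorem, with Dirichlet's exponent, for logarithms of units which depend on a parameter.
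\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

Cassels and Swinnerton-Dyer \cite{CassSwin1955} showed in 1955 that Littlewood's conjecture is true for any two numbers from the same real cubic field. Six years later Peck \cite{Peck1961} found a quantitative version of their result, valid in every degree. We quote it in the form given by Dhanda, Flynn, and Haynes \cite{DhanFlynHayn2026}.

\begin{theorem}[Peck]\label{thm.Peck}
Let $K\subseteq\R$ be a number field of degree $d+1\ge 3$, with basis $1,\alpha_1,\ldots,\alpha_d$. If $\kappa=1/(d-1)$ and $C$ is large enough then, for every $T\ge 2$, some integer $n$ satisfies
\begin{equation}\label{eqn.Peck}
\begin{gathered}
 1\le n\le T,\qquad \|n\alpha_1\|\le Cn^{-1/d},\\
 \|n\alpha_i\|\le Cn^{-1/d}(\log T)^{-\kappa}\quad(2\le i\le d).
\end{gathered}
\end{equation}
\end{theorem}

As explained in \cite{DhanFlynHayn2026}, the theorem comes from units $u$ of $K$ whose other conjugates $\sigma_1(u),\ldots,\sigma_d(u)$ nearly coincide, in the sense that
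\begin{equation}\label{eqn.Balanced}
 1<u\le T,\qquad \bigl|u^{1/d}\sigma_k(u)-1\bigr|\le(\log T)^{-\kappa}\quad(1\le k\le d).
\end{equation}
Up to a constant factor, Minkowski's theorem supplies such units with $\kappa=1/(d-1)$. The same paper, and independently Bugeaud and de Mathan \cite{BugeDeMa2026}, showed that the resulting saving can to some extent be shared unequally among the coordinates. Here we ask whether the saving has the right size, that is, whether Minkowski's theorem tells the truth about \eqref{eqn.Balanced}.

In the converse direction, de Mathan \cite{deMa2009} deduced from Baker's theory that \eqref{eqn.Peck} has no solutions for large $T$ once $\kappa$ exceeds a constant depending on the basis and on $C$. Much sharper bounds for logarithms have recently been obtained with the method introduced for $\pi$ in \cite{Open2026}. However, \eqref{eqn.Balanced} is a homogeneous problem, and for such problems that method has not reached Dirichlet's exponent. For example, it bounds the irrationality exponent of $\log 2/\log 3$ by $3$ rather than $2$ (see \cite{Chud2026}).

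When $d\ge 3$ there is also a qualitative obstacle. Suppose that a totally real quartic field had independent totally positive units $u$ and $u'$ with
\begin{equation}\label{eqn.FourExp}
 \log\frac{\sigma_1(u)}{\sigma_2(u)}\,\log\frac{\sigma_1(u')}{\sigma_3(u')}
 =\log\frac{\sigma_1(u)}{\sigma_3(u)}\,\log\frac{\sigma_1(u')}{\sigma_2(u')}.
\end{equation}
Then the group which they generate would contain solutions of \eqref{eqn.Balanced} for every $\kappa<1$ and all large $T$, and Peck's exponent would essentially double. Excluding relations of this shape is the subject of the four exponentials conjecture.

We get past both difficulties for almost all members of a family of fields of the type introduced by Ankeny, Brauer, and Chowla \cite{AnkeBrauChow1956}. Fix $r,z\ge 0$ with $r+2z=d$. For $\ba=(a,b_1,\ldots,b_d)\in\Z^{d+1}$ put
\begin{equation}\label{eqn.Q}
\begin{gathered}
 Q_l(x)=x-b_l\quad(1\le l\le r),\\
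 Q_{r+j}(x)=(x-b_{r+j})^2+b_{r+z+j}^2\quad(1\le j\le z),
\end{gathered}
\end{equation}
and $Q=Q_1\cdots Q_{r+z}$. Let $\rho$ be a real root of $(x-a)Q(x)-1$ which is nearest to $a$, and let $K_{\ba}=\Q(\rho)$.

\begin{theorem}\label{thm.Main}
Let $d=r+2z\ge 2$ and $\kappa>1/(d-1)$. There are $c,\delta>0$, depending only on $d$ and $\kappa$, such that the following holds for every positive integer $A$ and every $T\ge T_0(d,\kappa,A)$. For all but at most $cA^{d+1-\delta}$ of the points $\ba\in\{1,\ldots,A\}^{d+1}$, the field $K_{\ba}$ has degree $d+1$, has exactly $r+1$ real embeddings, and contains no unit satisfying \eqref{eqn.Balanced}.
\end{theorem}

Let us call a real field of degree $d+1$ \textit{$\eps$-regular} if, with $\kappa=(1+\eps)/(d-1)$, there are arbitrarily large $T$ for which \eqref{eqn.Balanced} has no solution. Finitely many fields which are not $\eps$-regular all have solutions for every large $T$. Theorem \ref{thm.Main} therefore shows that, for each $\eps>0$,
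\begin{equation}\label{eqn.AlmostAll}
 \#\bigl\{\ba\in\{1,\ldots,A\}^{d+1}: K_{\ba}\text{ is not $\eps$-regular of degree }d+1\bigr\}\ll A^{d+1-\delta},
\end{equation}
with $\delta>0$ and the implied constant depending only on $d$ and $\eps$. Cubic fields are always $\eps$-regular, by the theory of continued fractions, but we know of no earlier example with $d\ge 3$ and $\eps$ small.

The next two theorems apply to every basis of an $\eps$-regular field, and so by \eqref{eqn.AlmostAll} to every basis of almost every $K_{\ba}$. Put $\alpha_0=1$, let $\alpha_0^*,\ldots,\alpha_d^*$ be the dual basis with respect to the trace form, and let $\Lambda^*$ be its $\Z$-span. Write $C_0=|\alpha_1^*|^{1/d}$, and let $\mc N(T)$ be the number of solutions of \eqref{eqn.Peck}.

\begin{theorem}\label{thm.Count}
Let $1,\alpha_1,\ldots,\alpha_d$ be a basis for a real number field $K$, with $d\ge 2$, and let $C,\kappa>0$.
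\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa<1/(d-1)$ and $C>C_0$, then $\mc N(T)\gg(\log T)^{1-(d-1)\kappa}$ for all large $T$.
\item If $K$ is $\eps$-regular then, along a sequence $T\rar\infty$ depending only on $K$ and $\eps$,
\[\mc N(T)\ll 1+(\log T)^{1-(d-1)\kappa+\eps}.\]
\item Suppose that $K$ is $\eps$-regular, and that $\alpha_i=\rho^{d+1-i}$ for $1\le i\le d$, with $\rho$ an algebraic integer. If $\kappa>(1+\eps)/(d-1)$ and $C<2^{1/d}C_0$, then $\mc N(T)=0$ for arbitrarily large $T$.
\end{enumerate}
\end{theorem}

Part (i) is a routine extension of Peck's argument, which we include to show that (ii) and (iii) are sharp apart from $\eps$.

Peck's proof shows that the \textit{normalized errors} $n^{1/d}(\bp-n\balph)$, where $\balph=(\alpha_1,\ldots,\alpha_d)$ and $\bp\in\Z^d$, approach one particular point on a coordinate axis at a logarithmic rate. Let $\mc A(\balph)$ be the set of all limits of normalized errors along sequences with $n\rar+\infty$. Dhanda and Haynes \cite{DhanHayn2025}, who allow both signs for $n$, proved that in the cubic case these limits fill out a union of ellipses or hyperbolas. They left open the analogous description for $d\ge 3$, noting that it depends on the distribution of units. To state our answer, put $\ell_k(\by)=\sum_{i=1}^d\sigma_k(\alpha_i^*)y_i$ and, for positive $s\in\Lambda^*$, define the hypersurface
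\[
 \mc M(s)=\bigl\{\by\in\R^d:\ \ell_1(\by)\cdots\ell_d(\by)=\Nm(s),\ \ \ell_k(\by)\sigma_k(s)>0\ \ (1\le k\le r)\bigr\}.
\]
Here $\Nm$ is the norm, and $\sigma_1,\ldots,\sigma_r$ are the real embeddings other than the identity.

\begin{theorem}\label{thm.Limit}
Let $d\ge 2$ and $0<\eps<1/(d-1)$, and let $1,\alpha_1,\ldots,\alpha_d$ be a basis for an $\eps$-regular field. Then
\[\mc A(\balph)=\bigcup_{s\in\Lambda^*,\ s>0}\mc M(s).\]
Moreover, if $\kappa=1/(d-1)-\eps$ then, for every $\by\in\mc A(\balph)$, the inequality
\begin{equation}\label{eqn.Target}
 \bigl|n^{1/d}(\bp-n\balph)-\by\bigr|\le(\log n)^{-\kappa}
\end{equation}
has infinitely many solutions with $n\ge 2$ and $\bp\in\Z^d$. If $\kappa>1/(d-1)$, then it has only finitely many for almost every point $\by$ of each $\mc M(s)$.
\end{theorem}

Since Theorem \ref{thm.Main} holds for every large $T$, it also yields a finiteness statement with an arbitrarily small exponent.

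\begin{corollary}\label{cor.Finite}
For every $\kappa>0$ there is a real number field, of some degree $D+1\ge 3$, in which only finitely many units $u\ge 3$ satisfy $|u^{1/D}\sigma(u)-1|\le(\log u)^{-\kappa}$ for all embeddings $\sigma$ other than the identity.
\end{corollary}

Here is the idea behind Theorem \ref{thm.Main}. We fix $Q$ and let $a$ run through a short interval. The logarithms of the conjugates of the units $Q_l(\rho)$ are then the values at $t=a$ of a vector $\bff(t)$ of analytic functions. A solution of \eqref{eqn.Balanced} gives an integer point unusually near the line through $\bv(\bff(a))$, for a fixed polynomial map $\bv$. We use no arithmetic information about the numbers $\bff(a)$ themselves. Instead we replace them by indeterminates $\bw$, and construct a vector of functions of $t$ and $\bff(t)-\bw$ which is nearly orthogonal to $\bv(\bw)$ for all bounded $\bw$. In suitable coordinates $\bff(t)-\bff(a)$ has rational Taylor coefficients, so the inner product of this vector with an unusually good integer point has to vanish to high order at $t=a$. A Wronskian argument shows that this can happen for only boundedly many $a$ in the interval.

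The ingredients have classical sources. Working with all monomials of large degree in auxiliary quantities, so that multiplication by a fixed polynomial hardly changes the dimension, is the device behind Chudnovsky's graded Pad\'e approximations \cite{Chud1984,FiscRivo2025} and Steinmetz's theorem on moving targets \cite{Stei1986}. Our multiplicity estimate is a simple case of Shidlovskii's lemma at several points \cite{BertBeuk1985}, and the use of one auxiliary function for all integers in a short interval is in the spirit of Bombieri and Pila \cite{BombPila1989}. Graded Pad\'e approximation gives nearly optimal exponents for logarithms of numbers close to $1$ (see \cite{Chud2026}). Our units are far from $1$, and the short interval makes up for this.

We should be clear about what is not proved. The fields $K_{\ba}$ are special among all number fields, and we cannot decide whether a given one with $d\ge 3$ is exceptional. For an individual regular field we control an unbounded set of $T$, not all large $T$. When $C$ is large, Theorem \ref{thm.Count}(ii) allows a bounded number of solutions above the critical exponent, because these may involve logarithms of non-units, about which our method says nothing. Thus we do not obtain a full converse to Theorem \ref{thm.Peck} in the style of Roth's theorem. Nor do we add to what is known about Peck's conjecture on unequal savings.

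\noindent\textbf{Notation:} The symbols $O$, $\ll$, and $\asymp$ have their usual meanings. In Sections \ref{sec.Background} and \ref{sec.Applications} the implied constants may depend on the field, the basis, and the fixed parameters, but never on $n$, $T$, or $X$. Elsewhere their dependence is stated. We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the distance to the nearest integer, $e_1,\ldots,e_d$ for the standard basis of $\C^d$, and $\bm 1=(1,\ldots,1)$. The index $k$ always refers to an embedding or a root, and $l$ to one of the factors in \eqref{eqn.Q}.

\section{Background from algebraic number theory}\label{sec.Background}

In this section we set up the dictionary between approximations and units, following \cite{DhanFlynHayn2026} and \cite{DhanHayn2025}. Let $K\subseteq\R$ have degree $d+1$. We order its embeddings so that $\sigma_0$ is the identity, $\sigma_1,\ldots,\sigma_r$ are real, and $\sigma_{r+z+j}=\overline{\sigma_{r+j}}$ for $1\le j\le z$. The vectors $(\sigma_1(s),\ldots,\sigma_d(s))$ lie in the $d$-dimensional real vector space
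\[
 V=\bigl\{\bxi\in\C^d:\ \xi_1,\ldots,\xi_r\in\R,\ \ \xi_{r+z+j}=\overline{\xi_{r+j}}\ \ (1\le j\le z)\bigr\}.
\]

To a positive integer $n$ and $\bp\in\Z^d$ we attach
\[
 s=n\alpha_0^*+p_1\alpha_1^*+\cdots+p_d\alpha_d^*\in\Lambda^*
 \qquad\text{and}\qquad \by(s)=n^{1/d}(\bp-n\balph).
\]
Note that $n=\Tr(s)$. The matrices $(\sigma_k(\alpha_i))_{i,k}$ and $(\sigma_k(\alpha_i^*))_{k,i}$ are inverse to one another, so $\sum_{i=0}^d\alpha_i\sigma_k(\alpha_i^*)$ equals $1$ for $k=0$ and $0$ otherwise. It follows that
\begin{equation}\label{eqn.Dictionary}
 s=n+n^{-1/d}\ell_0(\by(s)),\qquad \sigma_k(s)=n^{-1/d}\ell_k(\by(s))\quad(1\le k\le d),
\end{equation}
and hence that
\begin{equation}\label{eqn.Norm}
 \Nm(s)=\frac{s}{n}\,\ell_1(\by(s))\cdots\ell_d(\by(s)).
\end{equation}
The forms $\ell_0,\ldots,\ell_d$ have rank $d$, and their sum is zero because $\Tr(\alpha_i^*)=0$ for $i\ge 1$. Therefore $(\ell_1,\ldots,\ell_d)$ is an isomorphism from $\R^d$ onto $V$. Let $U$ be the group of units of $K$ which are positive in every real embedding.

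\begin{lemma}\label{lem.Classes}
Fix $C>0$. If $n$ is large and $|\by(s)|\le C$, then $s=n+O(n^{-1/d})$ and $|\ell_k(\by(s))|\asymp 1$ for $1\le k\le d$. These elements $s$ lie in finitely many cosets of $U$ in $K^\times$.
\end{lemma}

\begin{proof}
The estimate for $s$ is immediate from \eqref{eqn.Dictionary}. Choose a positive integer $q$ for which $q\Lambda^*$ consists of algebraic integers. Then $\Nm(qs)$ is a nonzero integer, and it is bounded by \eqref{eqn.Norm}. So the bounded numbers $|\ell_k(\by(s))|$ have product $\gg 1$, and each of them is $\gg 1$. Finally, $qs$ generates one of finitely many ideals, and $U$ has finite index in the unit group.
\end{proof}

Next let
\[
 \Gamma=\bigl\{\bxi\in V:\ \text{there is a $u\in U$ with } e^{\xi_k}=\sigma_k(u)\text{ for }1\le k\le d\bigr\}.
\]
By Dirichlet's unit theorem the real parts of these vectors form a discrete group of rank $r+z$. The vectors with real part zero are generated by
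\begin{equation}\label{eqn.Periods}
 \bm\pi_j=2\pi\iu\,(e_{r+j}-e_{r+z+j})\qquad(1\le j\le z).
\end{equation}
Thus $\Gamma$ is a lattice in $V$. The units $u\in U$ with $u\Lambda^*=\Lambda^*$ have finite index in $U$, and we write $\Gamma_\Lambda$ for the corresponding sublattice. For $\bxi\in V$ put
\[
 \xi_0=-(\xi_1+\cdots+\xi_d),\qquad \bzeta(\bxi)=\bxi+\frac{\xi_0}{d}\bm 1 .
\]
The map $\bxi\mapsto(\xi_0,\bzeta)$ identifies $V$ with $\R\times H$, where $H=\{\bzeta\in V:\zeta_1+\cdots+\zeta_d=0\}$. If $\bxi\in\Gamma$ corresponds to $u$, then
\begin{equation}\label{eqn.Coordinates}
 \xi_0=\log u\qquad\text{and}\qquad e^{\zeta_k}=u^{1/d}\sigma_k(u)\quad(1\le k\le d).
\end{equation}
We will use the following observation several times. If $u\in U$ and $\sigma_k(u)=\lambda(1+O(\eta))$ for $1\le k\le d$, with $\lambda>0$ and $\eta$ small, then principal logarithms give a point $\bxi\in\Gamma$ corresponding to $u$ with $|\bzeta(\bxi)|\ll\eta$.

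\begin{lemma}\label{lem.Regular}
Suppose that $K$ is $\eps$-regular, and let
\[
 \mc C_X=\bigl\{\bxi\in V:\ |\xi_0|\le X,\ \ |\bzeta(\bxi)|\le\tfrac12X^{-(1+\eps)/(d-1)}\bigr\}.
\]
There is an unbounded set $\mc X\subseteq[1,\infty)$, depending only on $K$ and $\eps$, and a constant $c_1>0$, such that for all $X\in\mc X$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mc C_X$ contains no nonzero point of $\Gamma$;
\item every translate of $c_1X^\eps\mc C_X$ contains a point of $\Gamma_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc X$ be the set of $X\ge 1$ for which \eqref{eqn.Balanced} has no solution with $T=e^X$ and $\kappa=(1+\eps)/(d-1)$. Suppose that $\bxi\in\Gamma\cap\mc C_X$, and by symmetry that $\xi_0\ge 0$. If $\xi_0>0$ then \eqref{eqn.Coordinates} gives a solution of \eqref{eqn.Balanced}, since $|e^{\zeta_k}-1|\le 2|\zeta_k|$. So $\xi_0=0$ and $u=1$. Then $\bxi\in(2\pi\iu\Z)^d$ and $|\bxi|\le 1/2$, which proves (i).

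The volume of $\mc C_X$ is a constant multiple of $X^{-\eps}$, and by (i) all of its successive minima with respect to $\Gamma_\Lambda$ are at least $1$. By Minkowski's second theorem the last of them is $O(X^\eps)$. Hence a dilate of $\mc C_X$ by a factor $O(X^\eps)$ contains a parallelepiped spanned by $d$ independent points of $\Gamma_\Lambda$, and this proves (ii).
\end{proof}

\section{Units depending on a parameter}\label{sec.Family}

We now regard $a$ as the value of a complex variable $t$, and put
\[P(t,x)=(x-t)Q(x)-1 .\]
The roots of $Q$ are $\beta_k=b_k$ for $1\le k\le r$, and $\beta_{r+j}=\overline{\beta_{r+z+j}}=b_{r+j}+\iu b_{r+z+j}$ for $1\le j\le z$. We say that $\bb=(b_1,\ldots,b_d)\in\Z^d$ is \textit{generic} if these $d$ roots are at mutual distance at least $4$, and if the polynomial
\[
 E(x,x')=Q(x)Q(x')+\frac{Q(x)-Q(x')}{x-x'}
\]
is irreducible over $\C$.

\begin{lemma}\label{lem.Generic}
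All but $O_d(A^{d-1})$ of the points $\bb\in\{1,\ldots,A\}^d$ are generic.
\end{lemma}

\begin{proof}
The first condition can fail only if two coordinates of $\bb$ differ by less than $4$, or if one of them equals $1$. For the second, $E$ has total degree exactly $2d$ for every $\bb\in\C^d$, and the reducible ternary forms of degree $2d$ make up a Zariski closed set. It is therefore enough to find one $\bb$ for which $E$ is irreducible, since the remaining exceptions then lie on a hypersurface.

Take $\bb=\bm 0$, so that $Q=x^d$. Then
\[E(x,wx)=x^{d-1}\bigl(w^dx^{d+1}+1+w+\cdots+w^{d-1}\bigr).\]
The second factor is irreducible in $\C[w,x]$, by Eisenstein's criterion at a root of $1+w+\cdots+w^{d-1}$. So in any factorization $E=E_1E_2$, one factor is a constant times a power of $x$. Since $x$ does not divide $E$, that factor is constant.
\end{proof}

For the rest of this section we fix a generic $\bb$ and a closed disc $\mc D$, with real center, at distance greater than $4$ from every $\beta_k$. For $t$ in a neighborhood of $\mc D$ we have $|(x-t)Q(x)|\ge 3^d$ on the circles of radius $1$ about $t,\beta_1,\ldots,\beta_d$. By Rouch\'e's theorem each circle encloses exactly one root of $P(t,\cdot)$, and we call these roots $\rho_0(t),\ldots,\rho_d(t)$. They are holomorphic on $\mc D$. For real $t$, the roots $\rho_0,\ldots,\rho_r$ are real and $\rho_{r+z+j}=\overline{\rho_{r+j}}$.

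Let $a\in\mc D$ be an integer. A nonconstant monic factor of $P(a,x)$ in $\Z[x]$ takes the value $\pm 1$ at $x=a$. Since $|a-\rho_k(a)|>3$ for $k\ge 1$, it must vanish at the simple root $\rho_0(a)$. Hence $P(a,x)$ is irreducible. So $K_{\ba}=\Q(\rho_0(a))$ has degree $d+1$ and $r+1$ real embeddings, and we may take $\sigma_k(\rho_0(a))=\rho_k(a)$. The equation $P(a,\rho_0(a))=0$ shows that each $Q_l(\rho_0(a))$ is a unit, so its square belongs to $U$.

The functions $Q_l(\rho_k(t))$ have no zeros on $\mc D$, and we choose holomorphic branches
\[
 f_{kl}(t)=\log\bigl(Q_l(\rho_k(t))^2\bigr)\qquad(0\le k\le d,\ \ 1\le l\le r+z)
\]
for which $f_{0l}(t)\in\R$ and $(f_{1l}(t),\ldots,f_{dl}(t))\in V$ when $t$ is real. Since $P(t,\beta_k)=-1$, the product $\prod_{k=0}^dQ_l(\rho_k(t))$ equals $\pm 1$. Therefore
\begin{equation}\label{eqn.SumZero}
 f_{0l}+f_{1l}+\cdots+f_{dl}=0,
\end{equation}
the left side being a multiple of $2\pi\iu$ which is real for real $t$.

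Put $M=d(r+z)$, and let $\bff(t)=(f_{kl}(t))_{k\ge 1,\,l}\in\C^M$. For real $t$ this is a point of the real subspace $V^{r+z}$ of $\C^M$. By a \textit{real polynomial} on $\C^M$ we mean one which takes real values on this subspace. Equivalently, it has real coefficients in the coordinates given by a real basis of $V^{r+z}$.

Let $\mc B=\C[t,\rho_0,\ldots,\rho_d]$, a ring of functions on $\mc D$. Its field of fractions $\mc K$ is a Galois extension of $\C(t)$, whose group $\mc G$ permutes the $\rho_k$.

\begin{lemma}\label{lem.Independent}
The $M$ coordinates of $\bff$ are algebraically independent over $\mc K$.
\end{lemma}

\begin{proof}
The polynomial $P$ is linear in $t$ with coprime coefficients, so it is irreducible and $\mc G$ is transitive. Substituting $t=\rho_0-1/Q(\rho_0)$ gives
\[P(t,x)=(x-\rho_0)\,E(\rho_0,x)/Q(\rho_0),\]
and $E(\rho_0,x)$ is irreducible over $\C(\rho_0)$. Thus $\mc G$ is doubly transitive, and the space $W$ of vectors in $\C^{d+1}$ with coordinate sum zero is an irreducible representation of $\mc G$.

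A theorem of Ostrowski \cite{Ostr1946} says that if finitely many functions with derivatives in $\mc K$ are algebraically dependent over $\mc K$, then a nontrivial $\C$-linear combination of them lies in $\mc K$. In our case the differential of such a combination would have at most simple poles on the compact Riemann surface of $\mc K$. The combination would then have no poles, and would be constant.

In view of \eqref{eqn.SumZero}, dependence would therefore give a nonzero element $(c_{kl})$ of $W\otimes\C^{r+z}$ with $\sum c_{kl}f_{kl}'=0$. These relations form a $\mc G$-submodule, which by Schur's lemma must contain $W\otimes\bc$ for some nonzero $\bc\in\C^{r+z}$. Then $\sum_lc_lf_{kl}'$ does not depend on $k$, and by \eqref{eqn.SumZero} it is zero. Since $\rho_0$ is not constant, this means that $\sum_lc_lQ_l'/Q_l=0$. That is impossible, because the $Q_l$ are pairwise coprime.
\end{proof}

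The derivatives of $\bff$ at an integer $a$ are in general irrational, and we correct this by a change of coordinates. Define a linear map $\Theta_t:\C^M\rar\C^M$ by
\[
 \Theta_t(\bw)=\Bigl(\sum_{k=0}^d\rho_k(t)^iw_{kl}\Bigr)_{1\le i\le d,\ 1\le l\le r+z},
 \qquad\text{where } w_{0l}=-\sum_{k=1}^dw_{kl}.
\]
It is invertible, by Vandermonde's determinant, and for real $t$ it maps $V^{r+z}$ onto $\R^M$. Let $\Delta(t)\in\Z[t]$ be the discriminant of $P(t,\cdot)$, and let $\bY$ be an $M$-tuple of indeterminates.

\begin{lemma}\label{lem.Denominators}
Let $a\in\mc D$ be an integer, and let $F\in\Z[t,\bY]$ have degree at most $J$ in $\bY$. Write
\[F\bigl(t,\Theta_t(\bff(t)-\bff(a))\bigr)=\sum_{j\ge 0}g_j(t-a)^j .\]
Then for each $j$, either $g_j=0$ or $|g_j|\ge(4^J\Delta(a)^2)^{-j}$.
\end{lemma}

\begin{proof}
Write $p(x)=P(a,x)$ and $\Delta=\Delta(a)$, and let $\mc O$ be the ring of integers of the splitting field of $p$. Fix $k$ and put $\varrho=\rho_k(a)$. After the substitutions $t=a+\Delta^2s$ and $x=\varrho+\Delta y$, the equation $p(x)=(t-a)Q(x)$ becomes
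\[
 y=\frac{\Delta}{p'(\varrho)}\bigl(sQ(\varrho+\Delta y)-y^2p_2(y)\bigr),\qquad p_2\in\mc O[y].
\]
As $p'(\varrho)$ divides $\Delta$ in $\mc O$, solving recursively gives $\rho_k(t)\in\varrho+s\mc O[[s]]$. Since $Q_l(\varrho)$ is a unit, the quotient $Q_l(\rho_k(t))/Q_l(\varrho)$ lies in $1+s\mc O[[s]]$. Its logarithmic derivative has coefficients in $\mc O$, so for $j\ge 1$ the coefficient of $s^j$ in $f_{kl}(t)-f_{kl}(a)$ lies in $j^{-1}\mc O$.

The Galois group of $p$, acting on coefficients, permutes the series $\rho_k(t)$, and it permutes the series $f_{kl}(t)-f_{kl}(a)$ in the same way. By \eqref{eqn.SumZero}, each coordinate of $\Theta_t(\bff(t)-\bff(a))$ is therefore a series in $s$ with rational coefficients. Those of $s^0,\ldots,s^j$ have the common denominator $D_j=\operatorname{lcm}(1,\ldots,j)\le 4^j$, where $D_0=1$. Hence $D_j^J\Delta^{2j}g_j$ is an integer.
\end{proof}

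It remains to bound numbers of zeros. The \textit{degree} of an element of $\mc B[\bff]$ will mean the least total degree of a polynomial in $t,\rho_0,\ldots,\rho_d$, and $\bff$ which represents it. Let $\partial=\Delta(t)\,d/dt$. We have
\[
 \Delta(t)=\pm\prod_{k=0}^dP_x(t,\rho_k),\qquad
 \rho_k'=\frac{Q(\rho_k)}{P_x(t,\rho_k)},\qquad
 f_{kl}'=\frac{2Q_l'(\rho_k)}{Q_l(\rho_k)}\,\rho_k' ,
\]
so $\partial\rho_k$ and $\partial f_{kl}$ lie in $\mc B$. Thus $\partial$ maps $\mc B[\bff]$ to itself, and it raises degrees by $O_d(1)$. Note also that $\Delta$ has no zeros on $\mc D$.

\begin{lemma}\label{lem.Zeros}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A nonzero element of $\mc B$ of degree at most $m$ has at most $(d+1)!\,m$ zeros in $\mc D$, counted with multiplicity.
\item If $\phi$ is a nonzero real polynomial on $\C^M$, then the number of real zeros of $\phi(\bff(t))$ in $\mc D$ is bounded in terms of $d$ and $\deg\phi$ alone.
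\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the norm to $\C(t)$. It is a product of at most $(d+1)!$ nonzero elements of $\mc B$ of degree at most $m$, and it is a polynomial because the $\rho_k$ are integral over $\C[t]$. All roots of $P(t,\cdot)$ are $O(|t|)$ as $t\rar\infty$, so this polynomial has degree at most $(d+1)!\,m$.

For (ii), use real coordinates on $V^{r+z}$, and order the monomials in them by degree and then lexicographically. Consider any nonzero $g\in\mc B[\bff]$ whose coefficients are real on the real axis, and let $b\in\mc B$ be its leading coefficient. Then
\[g_1=b\,\partial g-g\,\partial b=\Delta b^2(g/b)'\]
is of the same kind. It involves only monomials smaller than the leading monomial of $g$, and its degree is at most $2\deg g+O_d(1)$. Write $Z(\cdot)$ for the number of distinct real zeros in $\mc D$. If $g_1=0$, then $g$ is a nonzero constant multiple of $b$, and $Z(g)=Z(b)$. Otherwise Rolle's theorem, applied to $g/b$ between the zeros of $b$, gives
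\[Z(g)\le Z(g_1)+2Z(b)+1 .\]
Start with $g=\phi(\bff)$, which is nonzero by Lemma \ref{lem.Independent}. The process stops after boundedly many steps, and (i) bounds $Z(b)$ at each of them.
\end{proof}

\begin{lemma}\label{lem.Multiplicity}
Let $F_1,\ldots,F_h\in\C[t,\bY]$ have degree less than $L$ in $t$ and at most $J$ in $\bY$, and put $\nu=\binom{J+M}{M}$. Let $\mc S$ be the complex vector space spanned by the functions
\[
 t\mapsto F_i\bigl(t,\Theta_t(\bff(t)-\bw)\bigr)\qquad(1\le i\le h,\ \ \bw\in\C^M).
\]
If $I\subseteq\mc D$ is finite, and $G_a$ is a nonzero element of $\mc S$ for each $a\in I$, then
\[
 \sum_{a\in I}\bigl(\ord_aG_a-h\nu\bigr)\le(d+1)!\,h\nu L+O_{d,h,J}(1).
\]
\end{lemma}

\begin{proof}
The spanning functions are polynomials of degree at most $J$ in $\bw$, so $m=\dim\mc S\le h\nu$. We may assume that $m\ge 1$. Let $g_1,\ldots,g_m$ be a basis of $\mc S$, and put
\[\Omega=\det\bigl(\partial^{\,i-1}g_j\bigr)_{1\le i,j\le m}.\]
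This is a power of $\Delta$ times the Wronskian of the basis. It is therefore not identically zero, and it vanishes at $a$ to order at least $\ord_aG_a-m+1$. Each $g_j$ has degree at most $L+O_{d,J}(1)$, so $\Omega$ is an element of $\mc B[\bff]$ of degree at most $h\nu L+O_{d,h,J}(1)$.

By Lemma \ref{lem.Independent}, for each $\bw\in\C^M$ the substitution $\bff\mapsto\bff-\bw$ defines an automorphism of $\mc B[\bff]$ over $\mc B$. It commutes with $\partial$ and maps $\mc S$ to itself. It also leaves the terms of highest degree in $\bff$ unchanged, so it acts unipotently on $\mc S$, with determinant $1$. Consequently it fixes $\Omega$. A polynomial in $\bff$ which is fixed by all translations equals its constant term. So $\Omega\in\mc B$, and Lemma \ref{lem.Zeros}(i) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.Main}}\label{sec.Proof}

The following lemma contains the main argument. It holds for an arbitrary polynomial map, and $1/(h-1)$ is the exponent in Dirichlet's theorem for a line in $\R^h$.

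\begin{lemma}\label{lem.Short}
Let $h\ge 2$ and $\kappa>1/(h-1)$, and let $\bv=(v_1,\ldots,v_h)$ consist of linearly independent real polynomials on $\C^M$. There are $\delta\in(0,1/2)$, $Z$, and $A_0$, depending only on $d$, $\bv$, and $\kappa$, with the following property. Let $A\ge A_0$, let $\bb\in\{1,\ldots,A\}^d$ be generic, and let $a_0\in\{1,\ldots,A\}$ be at distance greater than $A^{1/2}+4$ from every $\beta_k$. Take $\mc D=\{t:|t-a_0|\le A^{1/2}\}$. Then, for every sufficiently large $X$, there are at most $Z$ integers $a$ with $|a-a_0|\le A^\delta$ for which the system
\begin{equation}\label{eqn.Approx}
 0<|\bmm|\le X,\qquad \bigl|\bmm-\tau\bv(\bff(a))\bigr|\le X^{-\kappa}
\end{equation}
has a solution with $\bmm\in\Z^h$ and $\tau\in\R$.
\end{lemma}

\begin{proof}
\emph{Parameters.}\quad Put
\[
 \omega=\frac{h\kappa}{1+\kappa}-1>0,\qquad \theta=\frac{\omega}{2h+3}<\frac12,\qquad \delta=\frac{\theta^2}{5h}.
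\]
Let $J_0$ be the largest degree of the $v_i$, and choose $J$ so large that
\[
 \nu=\binom{J+M}{M}\quad\text{and}\quad\nu'=\binom{J+J_0+M}{M}
 \quad\text{satisfy}\quad \nu\ge(1-\theta)\nu' .
\]
Write $R=A^{1/2}$, $S=2A^\delta$, and $c_0=6d(d+1)$. For $a\in\mc D$ the roots of $P(a,\cdot)$ have modulus at most $3A$, so $|\Delta(a)|\le(6A)^{d(d+1)}$. We can therefore choose $A_0$ so that
\begin{equation}\label{eqn.ALarge}
 S\le R/2,\qquad S^2\le R^{\theta^2/h},\qquad 4^J|\Delta(a)|^2\le R^{c_0}\quad(a\in\mc D).
\end{equation}
In the rest of this proof $X$ is large, and implied constants may depend on all of the data fixed so far, including $A$, $\bb$, and $a_0$, but not on $X$. Put
\[
 B=\bigl\lceil X^{(1+\kappa)/h}\bigr\rceil,\qquad
 L=\Bigl\lceil\frac{h\log B}{\theta\log R}\Bigr\rceil,\qquad
 L'=\lceil(1+\theta)L\rceil\le 2L .
\]
These choices, together with \eqref{eqn.ALarge}, give
\begin{equation}\label{eqn.Sizes}
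 XB^{1-h}\asymp X^{-\kappa}B\asymp B^{-\omega},\qquad R^{\theta L}\asymp B^h,\qquad S^{L'}\ll B^\theta .
\end{equation}

\noindent\emph{The auxiliary function.}\quad Consider polynomials
\[
 F_i(t,\bY)=\sum_{j<L}\ \sum_{\bm\mu}c_{i,j,\bm\mu}\,(t-a_0)^j\,\bY^{\bm\mu}\qquad(1\le i\le h),
\]
where $\bY^{\bm\mu}$ runs over the monomials of degree at most $J$, and where the $h\nu L$ coefficients are integers of modulus at most $B$. Let
\[
 \Phi(t,\bw)=\sum_{i=1}^hv_i(\bw)\,F_i\bigl(t,\Theta_t(\bff(t)-\bw)\bigr).
\]
This is a polynomial of degree at most $J+J_0$ in $\bw$. In real coordinates on $V^{r+z}$ it has $\nu'$ coefficients, each of the form
\begin{equation}\label{eqn.Coefficient}
 \varphi(t)=\sum_{i,j,\bm\mu}c_{i,j,\bm\mu}\,(t-a_0)^j\,\psi_{i,\bm\mu}(t).
\end{equation}
Here the $\psi_{i,\bm\mu}$ come from a finite set of functions which does not depend on $X$. They are holomorphic on $\mc D$ and real on the real axis.

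Each Taylor coefficient of \eqref{eqn.Coefficient} at $a_0$ is thus a real linear form in the $c_{i,j,\bm\mu}$. Since $R>1$, the sum of the absolute values of the coefficients of this form is at most some $c_2$ independent of $X$. Take the first $L'$ Taylor coefficients of each $\varphi$, which makes $\nu'L'$ forms in all, and note that for large $X$
\[
 \gamma=\frac{h\nu L}{\nu'L'}\ge h(1-\theta)^2\ge h-2h\theta .
\]
The $(B+1)^{h\nu L}$ choices with $0\le c_{i,j,\bm\mu}\le B$ are mapped by these forms into a cube of side $c_2B$. Divide each side into $\lfloor B^\gamma\rfloor$ equal parts. There are at most $B^{h\nu L}$ subcubes, so two choices land in the same one. Their difference gives polynomials $F_1,\ldots,F_h$, not all zero, for which every one of the forms is $O(B^{1-h+2h\theta})$. We fix these polynomials.

On $\mc D$ we have $|\varphi(t)|\ll BR^L$, so by Cauchy's inequality the $j$th Taylor coefficient of $\varphi$ is $O(BR^{L-j})$. For $|t-a_0|\le S$ we use this bound when $j\ge L'$, and obtain from \eqref{eqn.Sizes} that
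\begin{equation}\label{eqn.PhiSmall}
 |\varphi(t)|\ll S^{L'}\bigl(B^{1-h+2h\theta}+BR^{-\theta L}\bigr)\ll B^{1-h+(2h+1)\theta}.
\end{equation}

\noindent\emph{Vanishing at the exceptional integers.}\quad Let $I$ be the set of integers $a$ with $|a-a_0|\le A^\delta$ for which \eqref{eqn.Approx} is soluble. For each $a\in I$ choose a solution $(\bmm,\tau)$. Then $\bv(\bff(a))\ne\bm 0$ and $1\ll|\tau|\ll X$. Put
\[
 G_a(t)=\sum_{i=1}^hm_i\,F_i\bigl(t,\Theta_t(\bff(t)-\bff(a))\bigr).
\]
If $|t-a|\le 1$ then $|t-a_0|\le S$, and the values of the $F_i$ which occur here are $O(BS^L)$. By \eqref{eqn.Approx}, \eqref{eqn.Sizes}, and \eqref{eqn.PhiSmall}, it follows that on this disc
\begin{align*}
 G_a(t)&=\tau\,\Phi(t,\bff(a))+O\bigl(X^{-\kappa}BS^L\bigr)\\
 &\ll XB^{1-h+(2h+1)\theta}+X^{-\kappa}B^{1+\theta}\ \ll\ B^{-2\theta}\ \ll\ R^{-2\theta^2L/h}.
\end{align*}
The same bound holds for every Taylor coefficient of $G_a$ at $a$. On the other hand, by Lemma \ref{lem.Denominators} and \eqref{eqn.ALarge}, the $j$th coefficient is either zero or at least $R^{-c_0j}$ in modulus. Therefore
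\[
 \ord_aG_a\ge\frac{2\theta^2L}{hc_0}-O(1)\ge\frac{\theta^2L}{hc_0}+h\nu .
\]
Since $L\rar\infty$ with $X$, Lemma \ref{lem.Multiplicity} shows that the number of $a\in I$ for which $G_a$ is not identically zero is at most
\[Z_1=2(d+1)!\,h^2\nu c_0\,\theta^{-2}.\]

\noindent\emph{The remaining integers.}\quad Choose a monomial in $t$ and $\bY$ whose coefficients in $F_1,\ldots,F_h$ form a nonzero vector $\bc\in\Z^h$. Suppose that $a\in I$ and that $G_a$ vanishes identically. The map $\Theta_t$ is invertible over $\mc K$, so by Lemma \ref{lem.Independent} the coordinates of $\Theta_t(\bff(t)-\bff(a))$ are algebraically independent over $\C(t)$. Hence $\sum m_iF_i=0$, and in particular $\bc\cdot\bmm=0$. Now \eqref{eqn.Approx} and $|\tau|\gg 1$ give
\begin{equation}\label{eqn.Hyperplane}
 |\bc\cdot\bv(\bff(a))|\ll X^{-\kappa}|\bc| .
\end{equation}
By Lemma \ref{lem.Zeros}(ii) and the independence of the $v_i$, there is a $Z_2=Z_2(d,J_0)$ such that no hyperplane through the origin of $\R^h$ contains $\bv(\bff(t))$ for more than $Z_2$ real values $t\in\mc D$. The vectors attached to any $Z_2+1$ integers of $\mc D$ therefore span $\R^h$, and for one of these integers $|\bc\cdot\bv(\bff(a))|\gg|\bc|$. The constant here is uniform, because $\mc D$ contains only finitely many integers. So for large $X$ at most $Z_2$ integers satisfy \eqref{eqn.Hyperplane}, and the lemma holds with $Z=Z_1+Z_2$.
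\end{proof}

We now choose the map $\bv$. For $\bw=(\bw_1,\ldots,\bw_{r+z})\in V^{r+z}$ define $\mc L(\bw):\R^d\rar V$ by
\[
 \mc L(\bw)\bmm=\sum_{l=1}^{r+z}m_l\bw_l+\sum_{j=1}^zm_{r+z+j}\bm\pi_j ,
\]
with $\bm\pi_j$ as in \eqref{eqn.Periods}. After fixing a real basis of $V$ this is a real $d\times d$ matrix, and we put
\[\bv(\bw)=\adj(\mc L(\bw))\,\bm 1 .\]
Given any $\bmm\in\R^d$ with $m_1\ne 0$, choose $\bw_2,\ldots,\bw_{r+z}$ so that together with $\bm 1,\bm\pi_1,\ldots,\bm\pi_z$ they form a basis of $V$, and solve $\mc L(\bw)\bmm=\bm 1$ for $\bw_1$. Then $\mc L(\bw)$ is invertible and $\bv(\bw)$ is a nonzero multiple of $\bmm$. This shows that $\det\mc L$ is a nonzero real polynomial, and that the $d$ components of $\bv$ are linearly independent.

Fix $\kappa'$ with $1/(d-1)<\kappa'<\kappa$, and let $\delta$, $Z$, and $A_0$ be given by Lemma \ref{lem.Short} for $\bv$ and $\kappa'$, with $h=d$. By enlarging $c$ we may assume that $A\ge A_0$. In the following counts the implied constants depend only on $d$ and $\kappa$.

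By Lemma \ref{lem.Generic} we may discard the $O(A^d)$ points $\ba=(a,\bb)$ with $\bb$ not generic. For each generic $\bb$ we discard the $O(A^{1/2})$ integers $a$ within $A^{1/2}+4$ of some $\beta_k$. The other integers in $[1,A]$ are covered by $O(A^{1-\delta})$ intervals $|a-a_0|\le A^\delta$ of the kind considered in Lemma \ref{lem.Short}. From each interval we discard the integers with $\det\mc L(\bff(a))=0$, of which there are $O(1)$ by Lemma \ref{lem.Zeros}(ii). Altogether we have discarded $O(A^{d+1-\delta})$ points.

For each remaining $\ba$, we saw in Section \ref{sec.Family} that $K_{\ba}$ has the required degree and signature. The columns of $\mc L(\bff(a))$ belong to its lattice $\Gamma$, and they span a sublattice of some finite index $q$. Suppose that $T$ is large and that $K_{\ba}$ has a unit $u$ satisfying \eqref{eqn.Balanced}. Then $u\in U$, and it gives a point $\bxi\in\Gamma$ with
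\[0<\xi_0\le\log T,\qquad \Bigl|\bxi+\frac{\xi_0}{d}\bm 1\Bigr|\le 2(\log T)^{-\kappa}.\]
Write $q\bxi=\mc L(\bff(a))\bmm$ with $\bmm\in\Z^d$, and apply the inverse matrix. For a suitable $\tau\in\R$ we obtain
\[
 0<|\bmm|\le c_3\log T,\qquad \bigl|\bmm-\tau\bv(\bff(a))\bigr|\le c_3(\log T)^{-\kappa},
\]
where $c_3$ does not depend on $T$ and can be chosen to work for all of the finitely many $\ba$. For large $T$ this implies \eqref{eqn.Approx}, with $X=c_3\log T$ and with $\kappa'$ in place of $\kappa$. By Lemma \ref{lem.Short} it happens for at most $Z$ integers in each interval, and hence for $O(A^{d+1-\delta})$ points $\ba$. Theorem \ref{thm.Main} follows.

\noindent\emph{Proof of Corollary \ref{cor.Finite}:}\quad Choose $d$ and $\kappa'$ with $1/(d-1)<\kappa'<\kappa$. Take $A$ so large that the bound in Theorem \ref{thm.Main}, applied with $\kappa'$, is less than $A^{d+1}$. Let $F\subseteq\R$ be the compositum of the fields $K_{\ba}$ with $\ba\in\{1,\ldots,A\}^{d+1}$, and let $D+1$ be its degree.

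Suppose that $u\in F$ is a large unit satisfying the inequalities of the corollary. Let $K$ be any of the $K_{\ba}$ of degree $d+1$, and put $m=[F:K]$ and $w=\Nm_{F/K}(u)$. Since $D+1=m(d+1)$, multiplying the conjugates of $u$ above each embedding of $K$ gives
\[
 w=u^{md/D}\bigl(1+O((\log u)^{-\kappa})\bigr),\qquad
 \sigma_k(w)=u^{-m/D}\bigl(1+O((\log u)^{-\kappa})\bigr)\quad(1\le k\le d).
\]
So $w$ satisfies \eqref{eqn.Balanced} with $T=u^2$ and exponent $\kappa'$. Every $\ba$ is then exceptional for this $T$, which contradicts Theorem \ref{thm.Main}. Thus $u$ is bounded. Its conjugates are then bounded as well, and this leaves only finitely many possibilities.

We remark that other choices of $\bv$ exclude other relations of the type \eqref{eqn.FourExp}. Suppose that $z=0$, and let $\bv$ consist of all $h$ monomials of degree at most $J_0$, where $J_0\ge 1$. If $\bv(\bff(a))$ lies in a rational hyperplane, then Minkowski's theorem in that hyperplane solves \eqref{eqn.Approx} for every $\kappa<1/(h-2)$ and all large $X$. Lemma \ref{lem.Short} therefore shows that, for all but $O(A^{d+1-\delta})$ points $\ba$, the $d^2$ numbers $\log|\sigma_k(\rho)-b_l|$ with $1\le k,l\le d$ satisfy no nontrivial polynomial relation over $\Q$ of degree at most $J_0$. Here $\delta$ and the implied constant depend on $d$ and $J_0$.

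\section{Normalized errors: proofs of Theorems \ref{thm.Count} and \ref{thm.Limit}}\label{sec.Applications}

Both proofs use the following formula. Let $s\in\Lambda^*$ be positive, and let $\bxi\in\Gamma_\Lambda$ correspond to the unit $u$. Suppose that $\bzeta=\bzeta(\bxi)$ is bounded and that $u$ is large. Then $n=\Tr(su)=su+O(u^{-1/d})$ is a positive integer, and \eqref{eqn.Dictionary} and \eqref{eqn.Coordinates} give
\begin{equation}\label{eqn.Orbit}
 \ell_k(\by(su))=\Bigl(\frac{n}{su}\Bigr)^{1/d}s^{1/d}\sigma_k(s)\,e^{\zeta_k}\qquad(1\le k\le d).
\end{equation}

\noindent\emph{Proof of Theorem \ref{thm.Count}:}\quad For (i), put $X=\log T$ and fix a small $\eta>0$. By van der Corput's extension of Minkowski's theorem \cite[Chapter III]{Cass1959}, the number of points of $\Gamma_\Lambda$ with $|\xi_0|\le X/2$ and $|\bzeta|\le\eta X^{-\kappa}$ is $\gg X^{1-(d-1)\kappa}$. Only the origin among them has $\xi_0=0$, so by symmetry the same lower bound holds for those with $\xi_0>0$. They correspond to distinct units $u>1$.

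No nonzero point of $\Gamma$ has $\bzeta=\bm 0$. Indeed, its unit would have one conjugate occurring once and another occurring $d\ge 2$ times. Since $\Gamma$ is discrete, the least of our units therefore tends to infinity with $T$. Now \eqref{eqn.Orbit}, with $s=|\alpha_1^*|$, gives
\[
 \by(su)=(1+o(1))\bigl(\pm C_0e_1+O(\eta X^{-\kappa})\bigr),\qquad n\ll T^{1/2},
\]
where the factor $1+o(1)$ is a scalar and the implied constants do not depend on $\eta$. If $\eta$ is small enough and $T$ is large, then each of these $n$ satisfies \eqref{eqn.Peck}. They are distinct, because $\bp$ is the nearest integer point to $n\balph$ and so $n$ determines $su$. This proves (i).

Now let $T$ be large, let $n$ be any solution of \eqref{eqn.Peck}, and let $s$ correspond to $n$ and the nearest integer point to $n\balph$. Write $\by=\by(s)$. Since $\alpha_2$ is irrational, the least solution tends to infinity with $T$, so Lemma \ref{lem.Classes} applies. It gives $|\by|\asymp 1$, and hence $|y_1|\asymp 1$. By \eqref{eqn.Dictionary},
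\begin{equation}\label{eqn.Solution}
 \sigma_k(s)=n^{-1/d}y_1\,\sigma_k(\alpha_1^*)\bigl(1+O((\log T)^{-\kappa})\bigr)\qquad(1\le k\le d).
\end{equation}

For (ii), take $T=e^X$ with $X$ in the set $\mc X$ of Lemma \ref{lem.Regular}. Sort the solutions according to the coset $sU$ and the sign of $y_1$. By Lemma \ref{lem.Classes} there are $O(1)$ classes. Fix one element $s$ of a class. If $su$ is another, then \eqref{eqn.Solution} shows that $\sigma_k(u)=\lambda(1+O(X^{-\kappa}))$ for $1\le k\le d$, with $\lambda>0$. The members of the class thus give distinct points of $\Gamma$ in a region
\[|\xi_0|\ll X,\qquad |\bzeta|\ll X^{-\kappa}.\]
Since $\dim H=d-1$, this region is covered by $O(1+X^{1+\eps-(d-1)\kappa})$ translates of $\frac12\mc C_X$. By Lemma \ref{lem.Regular}(i) each translate contains at most one point of $\Gamma$, and (ii) follows.

For (iii), let $p(x)$ be the minimal polynomial of $\rho$. Euler's formula for the dual of a power basis gives $\alpha_1^*=1/p'(\rho)$ and $\Lambda^*=\alpha_1^*\Z[\rho]$. Take $T=e^{X/3}$ with $X\in\mc X$ large, and suppose that \eqref{eqn.Peck} has a solution. Then $w=s/\alpha_1^*$ is a nonzero algebraic integer, and \eqref{eqn.Solution} gives
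\[|\Nm(w)|=(1+o(1))\,|y_1|^d/C_0^d<2 .\]
So $w$ is a unit, and $u=w^2\in U$ satisfies $1<u\ll T^2$. By \eqref{eqn.Solution} again, $u$ corresponds to a point of $\Gamma$ with $0<\xi_0\le X$ and $|\bzeta|\ll X^{-\kappa}$. Since $\kappa>(1+\eps)/(d-1)$, this contradicts Lemma \ref{lem.Regular}(i), and the proof of Theorem \ref{thm.Count} is complete.

\noindent\emph{Proof of Theorem \ref{thm.Limit}:}\quad Suppose first that $\by(s)\rar\by$ along a sequence with $n\rar\infty$. By Lemma \ref{lem.Classes} we may pass to a subsequence in which all $s$ are positive and lie in one coset of $U$. Then $\Nm(s)$ and the signs of $\sigma_1(s),\ldots,\sigma_r(s)$ are constant. Taking limits in \eqref{eqn.Norm}, and using \eqref{eqn.Dictionary} for the signs, we find that $\by\in\mc M(s)$.

Conversely, let $s\in\Lambda^*$ be positive and let $\by\in\mc M(s)$. The numbers $\ell_k(\by)/(s^{1/d}\sigma_k(s))$ are the coordinates of a point of $V$. They are positive for $k\le r$ and their product is $1$, so there is a $\bzeta^*\in H$ with
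\[\ell_k(\by)=s^{1/d}\sigma_k(s)\,e^{\zeta_k^*}\qquad(1\le k\le d).\]
For large $X\in\mc X$, apply Lemma \ref{lem.Regular}(ii) to the translate centered at the point with coordinates $(2c_1X^{1+\eps},\bzeta^*)\in\R\times H$. It gives a point of $\Gamma_\Lambda$, corresponding to a unit $u$, with
\[
 \log u\asymp X^{1+\eps},\qquad
 |\bzeta-\bzeta^*|\ll X^{\eps-\frac{1+\eps}{d-1}}\asymp(\log u)^{-\frac{1}{d-1}+\frac{\eps}{1+\eps}} .
\]
In \eqref{eqn.Orbit} we have $n/(su)=1+O(1/u)$, and therefore
\[|\by(su)-\by|\ll(\log n)^{-\frac{1}{d-1}+\frac{\eps}{1+\eps}} .\]
Since $\eps/(1+\eps)<\eps$, letting $X\rar\infty$ in $\mc X$ gives infinitely many solutions of \eqref{eqn.Target} with $\kappa=1/(d-1)-\eps$. This exponent is positive, so in particular $\by\in\mc A(\balph)$.

Finally, suppose that $\kappa>1/(d-1)$, and fix $C>0$. Consider the pairs $(n,\bp)$ with $n\le T$ whose normalized error is at most $C$ in norm. By Lemma \ref{lem.Classes}, apart from $O(1)$ of them they fall into $O(1)$ cosets of $U$. Two elements of the same coset differ by a unit which corresponds to a point of $\Gamma$ with $|\xi_0|\ll\log T$ and $|\bzeta|\ll 1$. Hence there are $O(\log T)$ such pairs, and the sum of $(\log n)^{-(d-1)\kappa}$ over those with $n\ge 2$ remains bounded as $T\rar\infty$. A ball of radius $\eta$ meets a bounded part of the smooth hypersurface $\mc M(s)$ in a set of area $O(\eta^{d-1})$. By the Borel--Cantelli lemma, \eqref{eqn.Target} has only finitely many solutions for almost every $\by\in\mc M(s)$ with $|\by|<C$. As $C$ is arbitrary, this proves Theorem \ref{thm.Limit}.

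\end{document}
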